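\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\OMAX}{\operatorname{OMAX}}
\newcommand{\OMIN}{\operatorname{OMIN}}
\newcommand{\CP}{\operatorname{CP}}
\newcommand{\EB}{\operatorname{EB}}
\newcommand{\coEB}{\operatorname{coEB}}
\newcommand{\UEB}{\operatorname{UEB}}
\newcommand{\MP}{\operatorname{MP}}

\begin{document}

\title[Entanglement Breaking Maps]{Entanglement Breaking Maps between $C^*$-Algebras}
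\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paulsen, Todorov and Tomforde showed that the entanglement breaking maps between matrix algebras are the completely positive maps from $\OMIN(M_n)$ to $\OMAX(M_m)$. We determine the pairs of unital $C^*$-algebras to which their theorem extends. The weak*-entanglement breaking maps from $\cl A$ to $\cl B$ are the completely positive maps from $\OMIN(\cl A)$ to $\OMAX(\cl B)$ if and only if $\cl A$ is commutative or $\cl B$ has the weak expectation property. Every completely positive map from $\cl A$ to $\OMAX(\cl B)$ is a limit of measure-and-prepare maps if and only if $\cl B$ is commutative or $\cl A$ is nuclear. Both results are proved for $k$-entanglement breaking maps, for every $k$. We also show that, among finite dimensional Archimedean order unit spaces, the special Euclidean Jordan algebras are the only ones for which the theorem holds.
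\end{abstract}

\maketitle

\section{Introduction}

An ordered space with an Archimedean order unit usually carries many operator system structures. Two of them, $\OMIN$ and $\OMAX$, are extremal, and they were introduced by Paulsen, Todorov and Tomforde \cite{PTT}. Much of the interest in these structures comes from their connection with entanglement. The main theorem of that paper \cite[Theorem 6.10]{PTT}, which builds on \cite{HSR}, says that four classes of maps from $M_n$ to $M_m$ all coincide with the entanglement breaking maps. They are the completely positive maps from $\OMIN(M_n)$ to $M_m$, those from $M_n$ to $\OMAX(M_m)$, those from $\OMIN(M_n)$ to $\OMAX(M_m)$, and the measure-and-prepare maps $x\mapsto\sum_l s_l(x)P_l$, where the functionals $s_l$ and the elements $P_l$ are positive. Xhabli \cite{Xh} introduced intermediate structures $\OMIN_k$ and $\OMAX_k$, and the analogous theorem for $k$-entanglement breaking maps between matrix algebras was obtained in \cite{Xh} and \cite{JKPP}.

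In infinite dimensions the four classes still make sense, provided that we allow limits of measure-and-prepare maps. The first class consists of the weak*-entanglement breaking maps \cite[Theorem 6.15]{PTT}, and it equals the third when the range is injective \cite[Proposition 6.11]{PTT}. The second and third classes are the subjects of Problems 6.16 and 6.17 of \cite{PTT}. Related extensions of the Horodecki separability criterion \cite{HHH}, under hypotheses of nuclearity or injectivity, were found by St\o rmer \cite{St}, by Miller and Olkiewicz \cite{MO}, and by Rahaman and Wasilewski \cite{RW}. All of these results give sufficient conditions.

In this paper we find conditions that are both necessary and sufficient. Let $\cl A$ and $\cl B$ be unital $C^*$-algebras and let $k\in\bb N$. We prove that every completely positive map from $\OMIN_k(\cl A)$ to $\cl B$ is completely positive into $\OMAX_k(\cl B)$ if and only if $\cl A$ is $k$-subhomogeneous or $\cl B$ has the weak expectation property (WEP). Dually, every completely positive map from $\cl A$ to $\OMAX_k(\cl B)$ is completely positive on $\OMIN_k(\cl A)$ if and only if $\cl B$ is $k$-subhomogeneous or $\cl A$ is nuclear. In either case the maps in question are then limits of sums of completely positive factorizations through $M_k$. Thus the four classes coincide precisely when one of the algebras is $k$-subhomogeneous, or $\cl A$ is nuclear and $\cl B$ has the WEP. In particular, the question in \cite[Problem 6.16]{PTT} has a negative answer already for maps from $B(\ell^2)$ to $\OMAX(M_2)$.

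Sufficiency follows from standard arguments. The point is necessity, which for $k=1$ says that entanglement with a single qubit detects the WEP and nuclearity. Kavruk \cite{Ka1, Ka2} showed that these properties are detected by certain polyhedral operator systems, which describe two families of positive operators with the same sum; see also \cite{FKPT}. The cone $M_2^+$ is round, and contains no such configuration as a face. Our main construction finds one on the boundary of the separable cone of $M_2\otimes M_r$, for large $r$, in a form that tolerates operator coefficients. Faces of that cone with finitely many extreme rays have been studied in connection with unique decompositions (see \cite{HK}); here it is the non-uniqueness that is useful.

One step of the argument uses the recently announced solution of the generator problem \cite{OAI}. It serves only to avoid assuming the hypotheses for all matrix algebras over $\cl A$ or $\cl B$, and the results in that stable form do not depend on it (Remark \ref{r_stable}). The use of generators of a commutant for this purpose is due to Pisier \cite[Remark 23.4]{Pi1}; see also Okayasu's solution of a problem of Haagerup \cite{Ok}.

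Section \ref{s_prel} fixes notation and collects some elementary lemmas. In Section \ref{s_int} we prove the interpolation theorem on which the paper rests. In Section \ref{s_wep} we use it to characterize the WEP in terms of separability, and in Section \ref{s_ent} we prove the main results. In Section \ref{s_aou} we turn to general order unit spaces, and show that the finite dimensional ones satisfying the theorem of \cite{PTT} are the Jordan algebras of matrices. We close with the one inclusion between the four classes that we have not been able to decide for all pairs of $C^*$-algebras.

\section{Preliminaries}\label{s_prel}

All $C^*$-algebras and representations are unital, but completely positive maps need not be. We write $x>0$, and call $x$ {\bf strictly positive}, if $x$ is positive and invertible. The direct sum of $n$ copies of a representation $\pi$ is denoted by $\pi^{(n)}$. Inner products are linear in the first variable. A $C^*$-algebra is {\bf $k$-subhomogeneous} if its irreducible representations have dimension at most $k$; for $k=1$ this means that it is commutative.

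A $C^*$-algebra $\cl B\subseteq B(K)$ has the {\bf WEP} \cite{La} if the inclusion $\cl B\to\cl B^{**}$ extends to a completely positive map on $B(K)$. We use the following standard facts, for which see \cite{BO}. A von Neumann algebra has the WEP if and only if it is injective, and it is injective if and only if its commutant is. A $C^*$-algebra is nuclear if and only if its bidual is injective. Also, $\cl B^{**}$ is the direct product of the algebras $\pi(\cl B)''$, where $\pi$ runs through a maximal family of pairwise disjoint cyclic representations.

The next result is proved for II$_1$ factors in \cite{OAI}, and the reduction to that case is in \cite{Wi}.

\begin{thm}[OpenAI]\label{t_gen}
Every von Neumann algebra with separable predual is generated by a single operator.
\end{thm}

Fix $k\in\bb N$. We recall the structures of \cite{Xh} (see also \cite{ADMPR}); for $k=1$ they are the structures $\OMIN$ and $\OMAX$ of \cite{PTT}. An element $x\in M_n(\cl A)$ is positive over $\OMIN_k(\cl A)$ if $\alpha_n(x)\ge0$ for every unital completely positive map $\alpha:\cl A\to M_k$. Thus $\OMIN_k(\cl A)$ is an operator subsystem of $C(\Omega,M_k)$, where $\Omega$ is the compact space of these maps. Set
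\[
D_n^k(\cl B)=\Big\{\sum_{l=1}^m\gamma_l^*y_l\gamma_l : y_l\in M_k(\cl B)^+,\ \gamma_l\in M_{k,n},\ m\in\bb N\Big\}.
\]
The elements of $D_n^1(\cl B)\subseteq D_n^k(\cl B)$ are called {\bf separable}. The identity is an interior point of $D_n^k(\cl B)$ in $M_n(\cl B)_h$, and the positive cones of $\OMAX_k(\cl B)$ are the norm closures of the cones $D_n^k(\cl B)$.

The {\bf support} of a vector $w\in\bb C^n\otimes\bb C^m$ is the smallest subspace $E\subseteq\bb C^n$ with $w\in E\otimes\bb C^m$, and the {\bf Schmidt rank} of $w$ is $\dim E$. The cone $D_n^k(M_m)$ is generated by the matrices $ww^*$ with $w$ of Schmidt rank at most $k$. Hence the flip of the tensor factors carries it onto $D_m^k(M_n)$.

\begin{defn}
A map $\phi:\cl A\to\cl B$ is \emph{$k$-factorable} if it is a finite sum of maps $\beta\circ\alpha$, where $\alpha:\cl A\to M_k$ and $\beta:M_k\to\cl B$ are completely positive. We let $\MP_k(\cl A,\cl B)$ be the point-norm closure of the $k$-factorable maps, and set
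\begin{align*}
\EB_k(\cl A,\cl B)&=\CP(\OMIN_k(\cl A),\cl B),\\
\coEB_k(\cl A,\cl B)&=\CP(\cl A,\OMAX_k(\cl B)),\\
\UEB_k(\cl A,\cl B)&=\CP(\OMIN_k(\cl A),\OMAX_k(\cl B)).
\end{align*}
\end{defn}

The $1$-factorable maps are the measure-and-prepare maps, and $\EB_1$ is the class of weak*-entanglement breaking maps of \cite{PTT}. It follows from the definitions that all four classes consist of completely positive maps, that each is stable under composition on either side with completely positive maps between $C^*$-algebras, and that
\begin{equation}\label{e_incl}
\MP_k\subseteq\UEB_k\subseteq\EB_k\cap\coEB_k.
\end{equation}
The {\bf Choi matrix} of a map $\phi$ on $M_n$ is $C_\phi=(\phi(E_{i,j}))$. A map from $M_n$ into an operator system is completely positive if and only if its Choi matrix is positive \cite[Theorem 3.14]{Pa}.

\begin{lemma}\label{l_choi}
A map $\phi:M_n\to\cl B$ is $k$-factorable if and only if $C_\phi\in D_n^k(\cl B)$. Consequently $\coEB_k(M_n,\cl B)=\MP_k(M_n,\cl B)$.
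\end{lemma}
\begin{proof}
The completely positive maps from $M_n$ to $M_k$ are the sums of maps $x\mapsto\gamma x\gamma^*$ with $\gamma\in M_{k,n}$. The Choi matrix of $x\mapsto\beta(\gamma x\gamma^*)$ is $\overline\gamma^{\,*}C_\beta\overline\gamma$, and $C_\beta$ runs through $M_k(\cl B)^+$ as $\beta$ runs through $\CP(M_k,\cl B)$. The second statement follows on taking closures.
\end{proof}

A matrix $T\in M_n(\cl D)$ over a $C^*$-algebra $\cl D$ is {\bf $k$-block positive} if $\gamma T\gamma^*\ge0$ for all $\gamma\in M_{k,n}$. When $\cl D\subseteq B(H)$, this says that the compression of $T$ to $E\otimes H$ is positive whenever $\dim E\le k$. Given a representation $\pi:\cl B\to B(H)$, a vector $\xi\in H$ and $T\in M_n(\pi(\cl B)')$, let
\[
f_T(x)=\sum_{i,j}\langle T_{i,j}\pi(x_{i,j})\xi,\xi\rangle,\qquad x\in M_n(\cl B).
\]

\begin{lemma}\label{l_dual}
If $T$ is $k$-block positive, then $f_T$ is non-negative on $D_n^k(\cl B)$. Conversely, let $f$ be a linear functional that is non-negative on $D_n^k(\cl B)$, and let $(\pi,\xi)$ be the GNS representation of $b\mapsto f(I_n\otimes b)$. Then $f=f_T$ for a $k$-block positive $T\in M_n(\pi(\cl B)')$.
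\end{lemma}
\begin{proof}
Every element of $M_k(\cl B)^+$ is a sum of matrices $y=(b_s^*b_t)$, and
\begin{equation}\label{e_dual}
f_T(\gamma^*y\gamma)=\sum_{s,t}\big\langle(\overline\gamma T\overline\gamma^{\,*})_{s,t}\,\pi(b_t)\xi,\pi(b_s)\xi\big\rangle .
\end{equation}
This proves the first claim. For the second, if $u\in\bb C^n$ is a unit vector then $0\le f(uu^*\otimes\cdot)\le f(I_n\otimes\cdot)$. By the Radon--Nikodym theorem for positive functionals, $f(uu^*\otimes\cdot)$ has the form $\langle z\pi(\cdot)\xi,\xi\rangle$ with $z\in\pi(\cl B)'$. The matrices $uu^*$ span $M_n$, so $f=f_T$ for some $T$. Since $\xi$ is cyclic, \eqref{e_dual} shows that $T$ is $k$-block positive.
\end{proof}

\begin{lemma}\label{l_retract}
If $\cl A$ is not $k$-subhomogeneous, then there are completely positive maps $\iota:M_{k+1}\to\cl A$ and $\kappa:\cl A\to M_{k+1}$ with $\kappa\circ\iota=\id$.
\end{lemma}
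\begin{proof}
Choose an irreducible representation $\pi$ and orthonormal vectors $\eta_1,\dots,\eta_{k+1}$ in its space. By Kadison's transitivity theorem there are $a_i\in\cl A$ with $\pi(a_i)\eta_t=\delta_{i,t}\eta_1$. Put $\iota(E_{i,j})=a_i^*a_j$ and $\kappa(a)=(\langle\pi(a)\eta_t,\eta_s\rangle)_{s,t}$.
\end{proof}

\section{Interpolation by block positive matrices}\label{s_int}

In this section we construct two families of vectors of Schmidt rank at most $k$ which yield the same mixture, and on which the values of a $k$-block positive matrix are subject to no further constraint. We begin with a parametrized form of Finsler's lemma.

\begin{lemma}\label{l_finsler}
Let $X$ be a compact space, let $\cl D$ be a $C^*$-algebra, and let $F:X\to M_n(\cl D)_h$ and $G:X\to M_n^+$ be continuous. Suppose that the compression of $F(x)$ to $\ker G(x)$ is strictly positive whenever this kernel is non-zero. Then there is a $t>0$ such that $F(x)+tG(x)>0$ for all $x\in X$.
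\end{lemma}
\begin{proof}
Fix $x$, and decompose $\bb C^n$ into $\ker G(x)$ and its orthogonal complement. Then
\[
F(x)+tG(x)=\begin{pmatrix}F_{1,1}&F_{1,2}\\F_{2,1}&F_{2,2}+tG_{2,2}\end{pmatrix}
\]
with $F_{1,1}>0$ and $G_{2,2}>0$. For large $t$ the Schur complement of $F_{1,1}$ is strictly positive, and so is the matrix. Thus the open sets $\{x:F(x)+tG(x)>0\}$, which increase with $t$, cover $X$.
\end{proof}

By a {\bf form of type $(a,b)$} we mean a polynomial function of $u=(u_0,u_1)\in\bb C^2$ and $\overline u$ that is homogeneous of degree $a$ in $u$ and of degree $b$ in $\overline u$. The coefficients are scalars unless stated otherwise. Forms of type $(a,a)$ make up a space of dimension $(a+1)^2$, while those of type $(1,2a-1)$ make up a space of dimension only $4a$. The next lemma exploits this difference.

\begin{lemma}\label{l_points}
Let $m\ge9$ and $d=4m-1$. There exist $N\ge m$, unit vectors $v_1,\dots,v_N\in\bb C^2$, non-zero scalars $\lambda_1,\dots,\lambda_N$, and real valued forms $h,\ell_1,\dots,\ell_N$ of type $(d+1,d+1)$ such that:
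\begin{itemize}
\item[(i)] $h\ge0$, and $h$ vanishes at a unit vector exactly when that vector is a multiple of some $v_j$;
\item[(ii)] $\ell_i(v_j)=\delta_{i,j}$;
\item[(iii)] a vector $c\in\bb C^N$ equals $(g(v_1),\dots,g(v_N))$ for some form $g$ of type $(1,2d+1)$ if and only if $\sum_j\lambda_jc_j=0$.
\end{itemize}
\end{lemma}
\begin{proof}
The coordinates $x+iy=2\overline u_0u_1$ and $z=|u_0|^2-|u_1|^2$ identify the unit vectors, up to a phase, with the points of the sphere $S^2$. On multiplying monomials by powers of $\|u\|^2$, we see that every real polynomial in $x,y,z$ of degree at most $4m$ agrees on unit vectors with a real valued form of type $(d+1,d+1)$.

Let $G\subseteq(-1/2,1/2)$ have $m$ elements, and let $Z_0$ consist of the $2m^2$ points of $S^2$ with $x,y\in G$. For $p=(x_p,y_p,z_p)\in Z_0$, choose a unit vector $v_p$ representing $p$, and let $\ell_p$ be the multiple of
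\[
(z+z_p)\prod_{a\in G\setminus\{x_p\}}(x-a)\prod_{a\in G\setminus\{y_p\}}(y-a)
\]
that takes the value $1$ at $p$. It has degree $2m-1$ and vanishes on $Z_0\setminus\{p\}$.

The forms of type $(1,2d+1)$ make up a space of dimension $4(d+1)=16m<2m^2$. So the evaluations at the vectors $v_p$ are linearly dependent on this space. Let $Z\subseteq Z_0$ index a minimal dependent subfamily, and enumerate $Z$ as $1,\dots,N$. By minimality, these evaluations satisfy exactly one relation up to scaling, and none of its coefficients $\lambda_j$ is zero. This gives (iii), and (ii) is clear.

Any $2d+2$ of the evaluations are independent. Indeed, a product of $2d+1$ conjugate linear factors and one linear factor can be made to vanish at $2d+1$ of the vectors and not at a given further one. Hence $N>2d+2>m$. Finally, (i) holds with
\[
h=\prod_{a\in G}(x-a)^2+\prod_{a\in G}(y-a)^2+\sum_{p\in Z_0\setminus Z}\ell_p^2. \qedhere
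\]
\end{proof}

If $w\in\bb C^n\otimes\bb C^r$ and $T\in M_n(M_r(\cl D))$, we regard $w$ as a scalar column of length $nr$, so that $w^*Tw\in\cl D$.

\begin{thm}\label{t_int}
Let $k,m\in\bb N$. There exist $r\in\bb N$, $N\ge m$ and vectors $w_j^+,w_j^-\in\bb C^{k+1}\otimes\bb C^r$, $j=1,\dots,N$, of Schmidt rank at most $k$, with the following properties:
\begin{itemize}
\item[(i)] $\sum_jw_j^+(w_j^+)^*=\sum_jw_j^-(w_j^-)^*$;
\item[(ii)] if $p_j^\pm$ are strictly positive elements of a $C^*$-algebra $\cl D$ and $\sum_jp_j^+=\sum_jp_j^-$, then there is a $k$-block positive $T\in M_{k+1}(M_r(\cl D))$ such that $(w_j^\pm)^*Tw_j^\pm=p_j^\pm$ for all $j$ and both signs.
\end{itemize}
\end{thm}
\begin{proof}
Suppose first that $k=1$. We may assume that $m\ge9$, and we use the notation of Lemma \ref{l_points}. Let $r=2(d+1)$ and
\[
\nu(u)=(u_0^d,u_0^{d-1}u_1,\dots,u_1^d)^t,\qquad
R(u)=\begin{pmatrix}\nu(u)&0\\0&\overline{\nu(u)}\end{pmatrix}\in M_{r,2}.
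\]
For $T\in M_2(M_r(\cl D))$ and $u\in\bb C^2$, put
\[
T(u)=\sum_{a,b}\overline u_au_bT_{a,b}\in M_r(\cl D),\qquad
\widehat T(u)=R(u)^*T(u)R(u)\in M_2(\cl D).
\]
The entries of $\widehat T$ are forms with coefficients in $\cl D$. The diagonal ones have type $(d+1,d+1)$, the $(1,2)$-entry has type $(1,2d+1)$, and the $(2,1)$-entry has type $(2d+1,1)$. Every monomial of each of these types occurs, so every matrix of such forms equals $\widehat T$ for some $T$. If its values are hermitian, we may replace $T$ by $(T+T^*)/2$ and so take $T$ hermitian.

Define the product vectors
\[
w_j^\pm=v_j\otimes R(v_j)\begin{pmatrix}1\\\pm\lambda_j\end{pmatrix}.
\]
If $T$ is hermitian and $Y=\widehat T(v_j)$, then
\begin{equation}\label{e_val}
(w_j^\pm)^*Tw_j^\pm=Y_{1,1}+|\lambda_j|^2Y_{2,2}\pm\big(\lambda_jY_{1,2}+(\lambda_jY_{1,2})^*\big).
\end{equation}
By Lemma \ref{l_points}(iii), $\sum_j(w_j^+)^*Tw_j^+=\sum_j(w_j^-)^*Tw_j^-$ for every scalar hermitian $T$. This proves (i).

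Now let $p_j^\pm$ be as in (ii), and set
\[
Y_j=\frac14\begin{pmatrix}p_j^++p_j^-&\lambda_j^{-1}(p_j^+-p_j^-)\\[2pt]\overline\lambda_j^{\,-1}(p_j^+-p_j^-)&|\lambda_j|^{-2}(p_j^++p_j^-)\end{pmatrix}.
\]
With $S_j=\left(\begin{smallmatrix}1&1\\\lambda_j&-\lambda_j\end{smallmatrix}\right)$ we have $S_j^*Y_jS_j=\diag(p_j^+,p_j^-)$, so $Y_j>0$. Moreover, $\sum_j\lambda_j(Y_j)_{1,2}=0$. Parts (ii) and (iii) of Lemma \ref{l_points}, tensored with $\cl D$, therefore give a hermitian $T_1$ with $\widehat T_1(v_j)=Y_j$ for all $j$. We shall add two scalar matrices to $T_1$ without changing these values.

Choose a scalar hermitian $T_2$ with $\widehat T_2=hI_2$. If $u$ is a unit vector and $h(u)=0$, then $u=e^{i\theta}v_j$ for some $j$ and $\theta$. In that case $\widehat T_1(u)$ is the conjugate of $Y_j$ by a diagonal unitary, and is strictly positive. By Lemma \ref{l_finsler} there is an $s>0$ such that
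\begin{equation}\label{e_first}
\widehat T_1(u)+s\widehat T_2(u)>0\qquad\text{for all unit vectors }u.
\end{equation}

Next, define $L(u)\in M_{d,d+1}$ by $(L(u)c)_i=u_1c_i-u_0c_{i+1}$, for $c=(c_0,\dots,c_d)^t$ and $0\le i<d$. When $u\ne0$, the kernel of $L(u)$ is $\bb C\nu(u)$. Since $L(u)$ is linear in $u$, there is a scalar hermitian $T_3$ with
\[
T_3(u)=L(u)^*L(u)\oplus\overline{L(u)^*L(u)}.
\]
For a unit vector $u$, the matrix $T_3(u)$ is positive, and its kernel is the range of the injective matrix $R(u)$. By \eqref{e_first}, the compression of $(T_1+sT_2)(u)$ to this kernel is strictly positive. Lemma \ref{l_finsler} gives a $t>0$ for which $T=T_1+sT_2+tT_3$ satisfies
\begin{equation}\label{e_strict}
T(u)>0\qquad\text{for all unit vectors }u.
\end{equation}
In particular, $T$ is $1$-block positive. As $\widehat T_3=0$ and $h(v_j)=0$, we have $\widehat T(v_j)=Y_j$, and (ii) follows from \eqref{e_val}.

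Suppose now that $k>1$, and keep $r$, $N$ and $w_j^\pm$ from the first part. Write $\bb C^{k+1}=\bb C^2\oplus E_0$, where $E_0$ has orthonormal basis $e_1,\dots,e_{k-1}$. Let $H_0=\bb C^2\otimes\bb C^r$ and $\bb C^{r'}=\bb C^r\oplus H_0^{k-1}$, and let $\varepsilon_i:H_0\to\bb C^{r'}$ be the inclusion of the $i$th copy. Define
\[
J:H_0\to\bb C^{k+1}\otimes\bb C^{r'},\qquad Jw=w+\sum_{i=1}^{k-1}e_i\otimes\varepsilon_i(w).
\]
Then $J^*J=kI$. For $w\ne0$, the support of $Jw$ is the direct sum of $E_0$ and the support of $w$, because the $k$ terms of $Jw$ involve mutually orthogonal subspaces of $\bb C^{r'}$. Hence the vectors $Jw_j^\pm$ have Schmidt rank $k$, and they satisfy (i).

Given $p_j^\pm$, take $T$ as in the first part. Put $T'=k^{-2}JTJ^*$, so that $J^*T'J=T$, and let $Q$ be the projection onto the orthogonal complement of $JH_0$. Let $E\subseteq\bb C^{k+1}$ have dimension $k$. The kernel of the compression of $Q$ to $E\otimes\bb C^{r'}$ is $(E\otimes\bb C^{r'})\cap JH_0$. By the description of supports, this is zero unless $E=\bb Cu\oplus E_0$ for a unit vector $u\in\bb C^2$, in which case it is $J(u\otimes\bb C^r)$. The compression of $T'$ to this last space is strictly positive by \eqref{e_strict}. We may therefore apply Lemma \ref{l_finsler}, on the compact set of isometries $W:\bb C^k\to\bb C^{k+1}$, to the functions $(W\otimes I)^*T'(W\otimes I)$ and $(W\otimes I)^*Q(W\otimes I)$. It follows that $T'+t'Q$ is $k$-block positive for some $t'>0$. Finally,
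\[
(Jw_j^\pm)^*(T'+t'Q)Jw_j^\pm=(w_j^\pm)^*Tw_j^\pm=p_j^\pm. \qedhere
\]
\end{proof}

\section{Separability and the weak expectation property}\label{s_wep}

Positivity of a matrix over $\cl B$ is not affected by enlarging $\cl B$. In this section we determine when the same is true of separability.

\begin{defn}
A $C^*$-algebra $\cl B\subseteq B(K)$ has \emph{property $(S_k)$} if
\[
M_{k+1}(\cl B)\cap D_{k+1}^k(B(K))\subseteq\overline{D_{k+1}^k(\cl B)}.
\]
\end{defn}

By Arveson's extension theorem, this does not depend on the faithful representation of $\cl B$.

\begin{prop}\label{p_ext}
For all $k,s\in\bb N$ there is an integer $n=n(k,s)$ with the following property. Let $\cl B\subseteq B(K)$ have property $(S_k)$, let $\pi:\cl B\to B(H)$ be a representation such that $\pi^{(n)}$ is cyclic, and let $x_1,\dots,x_s\in\pi(\cl B)'$. Then $\pi$ extends to a completely positive map $\Phi:B(K)\to B(H)$ whose range commutes with $x_1,\dots,x_s$.
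\end{prop}
\begin{proof}
Let $m=s+3$, take $r$, $N$ and $w_j^\pm$ from Theorem \ref{t_int}, and put $n=rm$. Let $\rho=\pi^{(m)}$, acting on $L=H^{s+1}\oplus H^2$, and let $\cl D=\rho(\cl B)'=M_m(\pi(\cl B)')$.

We first encode the $x_i$ in two families of projections. Let $q\in\cl D$ be the projection onto the graph of
\[
X=\begin{pmatrix}1&1&\cdots&1\\1&x_1&\cdots&x_s\end{pmatrix}:H^{s+1}\to H^2 .
\]
Put $p_j^+=E_{j,j}\otimes1$ for $j\le m$, put $p_1^-=q$ and $p_2^-=1-q$, and let the remaining $p_j^\pm$, $j\le N$, be zero. Each family sums to $1$. An operator on $L$ that commutes with both families has the form $\diag(a_0,\dots,a_s,b_1,b_2)$ and leaves the graph of $X$ invariant. So
\[
\diag(b_1,b_2)X=X\diag(a_0,\dots,a_s),
\]
and the operator equals $I_m\otimes a$ for some $a$ commuting with $x_1,\dots,x_s$. It is therefore enough to extend $\rho$ to a completely positive map $\Psi:B(K)\to B(L)$ whose range commutes with every $p_j^\pm$.

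Let $\sigma=\rho^{(r)}=\pi^{(n)}$ act on $\bb C^r\otimes L$, with cyclic vector $\xi$. Its commutant is $M_r(\cl D)$. Fix $\epsilon>0$. Theorem \ref{t_int} gives a $k$-block positive $T\in M_{k+1}(\sigma(\cl B)')$ with
\[
(w_j^\pm)^*Tw_j^\pm=p_j^\pm+\epsilon1.
\]
By Lemma \ref{l_dual} and property $(S_k)$, the functional $f_T$ is non-negative on $M_{k+1}(\cl B)\cap D_{k+1}^k(B(K))$. The identity lies in $M_{k+1}(\cl B)$ and is an interior point of $D_{k+1}^k(B(K))$. By Krein's extension theorem, $f_T$ extends to a functional $f$ on $M_{k+1}(B(K))$ that is non-negative on $D_{k+1}^k(B(K))$. Lemma \ref{l_dual} now gives a representation $\sigma':B(K)\to B(H')$, a vector $\xi'$ and a $k$-block positive $T'\in M_{k+1}(\sigma'(B(K))')$ with $f=f_{T'}$.

For $b\in\cl B$ we have
\[
\|\sigma'(b)\xi'\|^2=f_T(I_{k+1}\otimes b^*b)\le\Big\|\sum_iT_{i,i}\Big\|\,\|\sigma(b)\xi\|^2 .
\]
Thus $W\sigma(b)\xi=\sigma'(b)\xi'$ defines a bounded operator $W:\bb C^r\otimes L\to H'$, and $W\sigma(b)=\sigma'(b)W$. Evaluating $f$ at $E_{i,j}\otimes c^*b$, for $b,c\in\cl B$, shows that $W^*T'_{i,j}W=T_{i,j}$. For $y\in B(K)$, define
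\[
\Theta(y)=(I\otimes W)^*\,T'\,(I\otimes\sigma'(y))\,(I\otimes W),\qquad
\Phi_j^\pm(y)=(w_j^\pm)^*\Theta(y)w_j^\pm\in B(L).
\]
Let $E$ be the support of $w_j^\pm$. The operator $\eta\mapsto(I\otimes W)(w_j^\pm\otimes\eta)$ maps $L$ into $E\otimes H'$. This subspace reduces $I\otimes\sigma'$, and the compression of $T'$ to it is positive and commutes with $I\otimes\sigma'$. Hence $\Phi_j^\pm$ is completely positive. Since $\Theta(b)=T(I\otimes\sigma(b))$ for $b\in\cl B$, and by Theorem \ref{t_int}(i), we have
\[
\Phi_j^\pm(b)=(p_j^\pm+\epsilon1)\rho(b)\quad(b\in\cl B),\qquad\sum_j\Phi_j^+=\sum_j\Phi_j^- .
\]

These maps have norm at most $1+\epsilon$. Passing to a point-weak* cluster point as $\epsilon\to0$, we obtain completely positive maps satisfying the same equations with $\epsilon=0$. Let $\Psi$ be the common value of the two sums. It extends $\rho$. As $\Phi_j^\pm(1)=p_j^\pm$ is a projection, $\Phi_j^\pm$ takes its values in $p_j^\pm B(L)p_j^\pm$. The projections in each family are mutually orthogonal, so $\Psi(y)$ commutes with both families.
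\end{proof}

\begin{thm}\label{t_wep}
Let $\cl B$ be a $C^*$-algebra and let $k\in\bb N$. The following are equivalent:
\begin{itemize}
\item[(i)] $\cl B$ has the WEP;
\item[(ii)] $M_n(\cl B)$ has property $(S_k)$ for every $n$;
\item[(iii)] $\cl B$ has property $(S_k)$.
\end{itemize}
\end{thm}
\begin{proof}
Let $\cl B\subseteq B(K)$ have the WEP and let $x\in M_{k+1}(\cl B)\cap D_{k+1}^k(B(K))$. Applying a weak expectation shows that $x\in D_{k+1}^k(\cl B^{**})$. By Kaplansky's density theorem, $x$ lies in the weak closure of $D_{k+1}^k(\cl B)$, which is its norm closure. So the WEP implies $(S_k)$. Since the WEP passes to $M_n(\cl B)$, (i) implies (ii) and (iii).

To prove (i), it suffices to extend each cyclic representation $\pi:\cl B\to B(H)$ to a completely positive map from $B(K)$ to $\pi(\cl B)''$. For this it suffices to find, for each finite set $F\subseteq\pi(\cl B)'$, a completely positive extension $B(K)\to B(H)$ whose range commutes with $F$, since we may then take a point-weak* cluster point.

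Assume (ii). Let $\xi$ be cyclic for $\pi$, let $F=\{x_1,\dots,x_s\}$, and let $n=n(k,s)$. The representation $\pi_n=\id\otimes\pi$ of $M_n(\cl B)$ has the property that $(\pi_n)^{(n)}$ is cyclic, with cyclic vector $\sum_ie_i\otimes e_i\otimes\xi$. Proposition \ref{p_ext} extends $\pi_n$ to a completely positive map $\Phi:M_n(B(K))\to M_n(B(H))$ whose range commutes with each $I_n\otimes x_i$. The map $y\mapsto\Phi(I_n\otimes y)_{1,1}$ is the required extension of $\pi$. Thus (ii) implies (i).

Assume (iii), and let $n=n(k,1)$. Cutting $\pi$ by a central projection, we may suppose that $\pi(\cl B)'$ either is of type I or has no summand of type I. In the first case $\pi(\cl B)''$ is injective, and $\pi$ extends. In the second case the identity of $\pi(\cl B)'$ is a sum of $n$ equivalent projections \cite[Lemma 6.5.6]{KR}. So $\pi$ is unitarily equivalent to $\rho^{(n)}$ for some representation $\rho$, and it is enough to extend $\rho$ to a map into $\rho(\cl B)''$.

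As $\rho$ is cyclic, $\rho(\cl B)'$ has a faithful normal state. A finite set $F\subseteq\rho(\cl B)'$ therefore generates a von Neumann algebra with separable predual. By Theorem \ref{t_gen}, this algebra is generated by one operator $x$. Proposition \ref{p_ext} gives a completely positive extension of $\rho$ whose range commutes with $x$. The range is self-adjoint, so it commutes with $F$. Thus (iii) implies (i).
\end{proof}

\section{Entanglement breaking maps}\label{s_ent}

We now compare the four classes in \eqref{e_incl}. We begin with the sufficient conditions. The proof of part (ii) below follows that of \cite[Proposition 6.11]{PTT}.

\begin{prop}\label{p_suff}
Let $\cl A$ and $\cl B$ be $C^*$-algebras.
\begin{itemize}
\item[(i)] If $\cl A$ or $\cl B$ is $k$-subhomogeneous, then $\CP(\cl A,\cl B)=\MP_k(\cl A,\cl B)$.
\item[(ii)] If $\cl B$ has the WEP, then $\EB_k(\cl A,\cl B)=\MP_k(\cl A,\cl B)$.
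\item[(iii)] If $\cl A$ is nuclear, then $\coEB_k(\cl A,\cl B)=\MP_k(\cl A,\cl B)$.
\end{itemize}
\end{prop}
\begin{proof}
Suppose that $\phi:\cl A\to\cl B$, viewed as a map into $\cl B^{**}$, factors through some $C(X,M_k)$ by completely positive maps. We claim that $\phi\in\MP_k(\cl A,\cl B)$. Using partitions of unity, we can approximate the identity of $C(X,M_k)$ pointwise by maps $g\mapsto\sum_lf_l\,g(x_l)$, so $\phi\in\MP_k(\cl A,\cl B^{**})$. Kaplansky's theorem, applied to Choi matrices, shows that $\CP(M_k,\cl B)$ is point-weak* dense in $\CP(M_k,\cl B^{**})$. Hence $\phi$ is a point-weak limit of $k$-factorable maps into $\cl B$, and the claim follows by convexity.

The bidual of a $k$-subhomogeneous algebra has the form $\bigoplus_{j\le k}C(X_j,M_j)$, and its identity map factors through some $C(X,M_k)$ by completely positive maps. A completely positive map from $\cl A$ to $\cl B^{**}$ factors through both $\cl A^{**}$ and $\cl B^{**}$, so (i) follows from the claim.

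For (ii), let $\cl B\subseteq B(K)$. A map in $\EB_k(\cl A,\cl B)$ extends to a completely positive map from $C(\Omega,M_k)\supseteq\OMIN_k(\cl A)$ to $B(K)$. Compose with a weak expectation and apply the claim.

For (iii), write the identity of $\cl A$ as a point-norm limit of maps $\beta\circ\alpha$, where $\alpha:\cl A\to M_n$ and $\beta:M_n\to\cl A$ are completely positive. If $\phi\in\coEB_k(\cl A,\cl B)$, then $\phi\circ\beta\in\MP_k(M_n,\cl B)$ by Lemma \ref{l_choi}. Hence each $\phi\circ\beta\circ\alpha$ lies in $\MP_k(\cl A,\cl B)$, and so does $\phi$.
\end{proof}

\begin{thm}\label{t_eb}
Let $\cl A$ and $\cl B$ be $C^*$-algebras and let $k\in\bb N$. The following are equivalent:
\begin{itemize}
\item[(i)] $\EB_k(\cl A,\cl B)=\MP_k(\cl A,\cl B)$;
\item[(ii)] $\EB_k(\cl A,\cl B)=\UEB_k(\cl A,\cl B)$;
\item[(iii)] $\EB_k(\cl A,\cl B)\subseteq\coEB_k(\cl A,\cl B)$;
\item[(iv)] $\cl A$ is $k$-subhomogeneous or $\cl B$ has the WEP.
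\end{itemize}
\end{thm}
\begin{proof}
By Proposition \ref{p_suff}, (iv) implies (i). By \eqref{e_incl}, (i) implies (ii) and (ii) implies (iii). Assume that (iii) holds and that $\cl A$ is not $k$-subhomogeneous, and take $\iota$ and $\kappa$ from Lemma \ref{l_retract}.

Let $\cl B\subseteq B(K)$, let $x\in M_{k+1}(\cl B)\cap D_{k+1}^k(B(K))$, and let $\phi:M_{k+1}\to\cl B$ have Choi matrix $x$. By Lemma \ref{l_choi}, $\phi$ is $k$-factorable as a map into $B(K)$, so it is completely positive on $\OMIN_k(M_{k+1})$. Thus $\phi\circ\kappa$ lies in $\EB_k(\cl A,\cl B)$, and hence in $\coEB_k(\cl A,\cl B)$. It follows that $\phi=\phi\circ\kappa\circ\iota$ lies in $\coEB_k(M_{k+1},\cl B)$, that is, $x\in\overline{D_{k+1}^k(\cl B)}$. So $\cl B$ has property $(S_k)$, and it has the WEP by Theorem \ref{t_wep}.
\end{proof}

The dual statement is obtained by applying Theorem \ref{t_wep} to commutants.

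\begin{lemma}\label{l_comm}
Suppose that $\coEB_k(\cl A,M_{k+1})=\MP_k(\cl A,M_{k+1})$. Then $\pi(\cl A)'$ has property $(S_k)$ for every cyclic representation $\pi$ of $\cl A$.
\end{lemma}
\begin{proof}
Let $\pi$ act on $H$ with cyclic vector $\xi$, and write $\cl N=\pi(\cl A)'$. Given $x\in M_{k+1}(\cl N)\cap D_{k+1}^k(B(H))$, define $\phi:\cl A\to M_{k+1}$ by
\[
\phi(a)=(\langle x_{i,j}\pi(a)\xi,\xi\rangle)_{i,j}.
\]
For $a_1,\dots,a_n\in\cl A$, define $W:\bb C^n\to H$ by $We_t=\pi(a_t)\xi$. Then $(\phi(a_s^*a_t))_{s,t}$ is the flip of $(W^*x_{i,j}W)_{i,j}\in D_{k+1}^k(M_n)$, so it belongs to $D_n^k(M_{k+1})$. Thus $\phi\in\coEB_k(\cl A,M_{k+1})$, and by hypothesis $\phi$ is the limit of a net $(\phi_\mu)$ of $k$-factorable maps.

Let $\Gamma=\{\gamma\in M_{k,k+1}:\gamma\gamma^*=I_k\}$. Every element of $M_{k,k+1}$ is the product of an element of $M_k$ and one of $\Gamma$. So, using Kraus decompositions, we can write each $\phi_\mu$ as a finite sum of maps $\gamma^*\alpha(\cdot)\gamma$ with $\gamma\in\Gamma$ and $\alpha\in\CP(\cl A,M_k)$. Fix $\delta>0$ and a finite $\delta$-net $\gamma_1,\dots,\gamma_m$ in $\Gamma$. Replace each $\gamma$ by a nearest $\gamma_l$ and collect terms. This gives maps $\alpha_{\mu,l}\in\CP(\cl A,M_k)$ such that, for $a\ge0$,
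\[
\sum_l\tr\alpha_{\mu,l}(a)=\tr\phi_\mu(a),\qquad
\Big\|\phi_\mu(a)-\sum_l\gamma_l^*\alpha_{\mu,l}(a)\gamma_l\Big\|\le2\delta\tr\phi_\mu(a).
\]
The first equation, with $a=1$, shows that these maps are eventually bounded. Passing to a subnet, we obtain completely positive maps $\alpha_1,\dots,\alpha_m$ satisfying the same two relations with $\phi$ in place of $\phi_\mu$.

Put $C=\|\sum_ix_{i,i}\|$. Then $\tr\alpha_l(a)\le\tr\phi(a)\le C\langle\pi(a)\xi,\xi\rangle$ for $a\ge0$. By the Radon--Nikodym theorem there are $y_l\in M_k(\cl N)$ with
\[
\alpha_l(a)=(\langle(y_l)_{s,t}\pi(a)\xi,\xi\rangle)_{s,t}.
\]
Since $\alpha_l$ is completely positive and $\xi$ is cyclic, $y_l\ge0$. So $x'=\sum_l\gamma_l^*y_l\gamma_l$ lies in $D_{k+1}^k(\cl N)$. Taking $a=b^*b$ in the estimate above gives
\[
|\langle(x-x')_{i,j}\pi(b)\xi,\pi(b)\xi\rangle|\le2\delta C\|\pi(b)\xi\|^2,\qquad b\in\cl A .
\]
Hence each entry of $x-x'$ has norm at most $4\delta C$. As $\delta$ was arbitrary, $x\in\overline{D_{k+1}^k(\cl N)}$.
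\end{proof}

\begin{thm}\label{t_coeb}
Let $\cl A$ and $\cl B$ be $C^*$-algebras and let $k\in\bb N$. The following are equivalent:
\begin{itemize}
\item[(i)] $\coEB_k(\cl A,\cl B)=\MP_k(\cl A,\cl B)$;
\item[(ii)] $\coEB_k(\cl A,\cl B)=\UEB_k(\cl A,\cl B)$;
\item[(iii)] $\coEB_k(\cl A,\cl B)\subseteq\EB_k(\cl A,\cl B)$;
\item[(iv)] $\cl B$ is $k$-subhomogeneous or $\cl A$ is nuclear.
\end{itemize}
\end{thm}
\begin{proof}
As before, only the implication from (iii) to (iv) needs proof. Assume that (iii) holds and that $\cl B$ is not $k$-subhomogeneous, and take $\iota$ and $\kappa$ for $\cl B$ from Lemma \ref{l_retract}. If $\phi\in\coEB_k(\cl A,M_{k+1})$, then $\iota\circ\phi$ lies in $\coEB_k(\cl A,\cl B)$, and hence in $\EB_k(\cl A,\cl B)$. So $\phi=\kappa\circ\iota\circ\phi$ lies in $\EB_k(\cl A,M_{k+1})$, which equals $\MP_k(\cl A,M_{k+1})$ by Proposition \ref{p_suff}(ii).

By Lemma \ref{l_comm} and Theorem \ref{t_wep}, $\pi(\cl A)'$ has the WEP for every cyclic representation $\pi$. It is therefore injective, and so is $\pi(\cl A)''$. Thus $\cl A^{**}$ is injective and $\cl A$ is nuclear.
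\end{proof}

Subhomogeneous algebras are nuclear and have the WEP, so the two theorems combine to give the following.

\begin{cor}\label{c_all}
The four classes $\EB_k$, $\coEB_k$, $\UEB_k$ and $\MP_k$ of maps from $\cl A$ to $\cl B$ coincide if and only if either one of the two algebras is $k$-subhomogeneous, or $\cl A$ is nuclear and $\cl B$ has the WEP.
\end{cor}

\begin{remark}\label{r_stable}
Theorem \ref{t_gen} was used only to prove that (iii) implies (i) in Theorem \ref{t_wep}. The following statements are independent of it.

If condition (iii) of Theorem \ref{t_eb} holds for $(\cl A,M_n(\cl B))$ for every $n$, and $\cl A$ is not $k$-subhomogeneous, then $\cl B$ has the WEP. Indeed, the proof above shows that each $M_n(\cl B)$ has property $(S_k)$.

If condition (iii) of Theorem \ref{t_coeb} holds for $(M_n(\cl A),\cl B)$ for every $n$, and $\cl B$ is not $k$-subhomogeneous, then $\cl A$ is nuclear. Indeed, if $\pi$ is a cyclic representation of $\cl A$, then $(\id\otimes\pi)^{(n)}$ is a cyclic representation of $M_n(\cl A)$ with commutant $M_n(\pi(\cl A)')$. By Lemma \ref{l_comm}, $\pi(\cl A)'$ satisfies condition (ii) of Theorem \ref{t_wep}.

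For example, $B(\ell^2)$ is not nuclear and is isomorphic to $M_n(B(\ell^2))$. So there is a completely positive map from $B(\ell^2)$ to $\OMAX(M_2)$ that is not a pointwise limit of measure-and-prepare maps, and is not even weak*-entanglement breaking. This answers the question in \cite[Problem 6.16]{PTT}. Theorem \ref{t_coeb} identifies all the pairs of $C^*$-algebras for which the answer is positive.
\end{remark}

A self-adjoint element of $M_2\otimes\cl B$ is a limit of separable elements as soon as it remains positive under all positive maps from $\cl B$ to $M_2$, applied to the second factor \cite{RW}. For matrix algebras one may equally well test on the other factor. Our results show exactly when this symmetry persists.

\begin{cor}\label{c_hor}
Let $\cl A$ and $\cl B$ be $C^*$-algebras.
\begin{itemize}
\item[(i)] $\cl B$ has the WEP if and only if every $x\in M_2\otimes\cl B$ such that $(\beta\otimes\id)(x)\ge0$ for all $n$ and all positive $\beta:M_2\to M_n$ is a norm limit of separable elements.
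\item[(ii)] $\cl A$ is nuclear if and only if every state $f$ on $M_2\otimes\cl A$ such that $f\circ(\beta\otimes\id)$ is positive for all $n$ and all positive $\beta:M_n\to M_2$ is a weak*-limit of sums of products of positive functionals.
\end{itemize}
\end{cor}
\begin{proof}
The positive elements of $M_n(\OMIN(M_2))$ are the Choi matrices of the positive maps from $M_n$ to $M_2$. So the condition on $x$ in (i) says that the map with Choi matrix $x$ lies in $\EB_1(M_2,\cl B)$, and the conclusion says that it lies in $\MP_1(M_2,\cl B)$. Now apply Theorem \ref{t_eb}.

For (ii), let $\phi(a)=(f(E_{i,j}\otimes a))_{i,j}$. The condition on $f$ says that the composition of $\phi$ with any positive map from $M_2$ to $M_n$ is completely positive. By the Horodecki criterion for matrices \cite{HHH}, this means that $\phi\in\coEB_1(\cl A,M_2)$. The conclusion says that $\phi\in\MP_1(\cl A,M_2)$. Now apply Theorem \ref{t_coeb}.
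\end{proof}

\section{Maps between order unit spaces}\label{s_aou}

In this section $V$ and $W$ are Archimedean order unit (AOU) spaces, as in \cite{PTT}, and $k=1$. The duality theory of that paper gives the following description of the maps in \cite[Problem 6.17]{PTT}.

\begin{prop}\label{p_char}
A linear map $\phi:\OMIN(V)\to\OMAX(W)$ is completely positive if and only if $\alpha\circ\phi\circ\beta$ is completely positive for all $n,m$ and all positive maps $\beta:M_n\to V$ and $\alpha:W\to M_m$.
\end{prop}
\begin{proof}
By definition, the positive elements of $M_n(\OMIN(V))$ are the Choi matrices $C_\beta$ of the positive maps $\beta:M_n\to V$. By \cite[Theorems 4.4 and 4.8]{PTT}, a matrix $y\in M_n(W)$ is positive over $\OMAX(W)$ if and only if $\alpha_n(y)\ge0$ for all positive maps $\alpha$ from $W$ into matrix algebras. Finally, $\alpha_n(\phi_n(C_\beta))$ is the Choi matrix of $\alpha\circ\phi\circ\beta$.
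\end{proof}

We now determine the finite dimensional spaces on which these maps are limits of measure-and-prepare maps. Garner and M\"uller \cite{GM} showed that the spaces in (iii) below are the ones whose identity map factors exactly through a matrix algebra by unital positive maps. Factorization through Lorentz cones is studied in a similar spirit in \cite{ALM}.

\begin{thm}\label{t_jordan}
Let $V$ be a finite dimensional AOU space. The following are equivalent:
\begin{itemize}
\item[(i)] for every AOU space $W$, all completely positive maps from $\OMIN(V)$ to $\OMAX(W)$, and from $\OMIN(W)$ to $\OMAX(V)$, are point-norm limits of measure-and-prepare maps;
\item[(ii)] every completely positive map from $\OMIN(V)$ to $\OMAX(V)$ is such a limit;
\item[(iii)] $V$ is unitally order isomorphic to a unital self-adjoint subspace of some $M_n$ that is closed under the Jordan product.
\end{itemize}
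\end{thm}
\begin{proof}
Assume (iii), and let $P:M_n\to V$ be the orthogonal projection for the trace. It is positive: if $x\ge0$, then the negative part $y$ of $P(x)$ lies in $V$, and $-\tr(y^2)=\tr(P(x)y)=\tr(xy)\ge0$.

If $\phi:\OMIN(V)\to\OMAX(W)$ is completely positive, then so is $\phi\circ P:M_n\to\OMAX(W)$. Its Choi matrix is a limit of separable elements, so $\phi\circ P$ and its restriction $\phi$ are limits of measure-and-prepare maps. If $\phi:\OMIN(W)\to\OMAX(V)$ is completely positive, then it extends to a positive map from $C(S(W))$ to $M_n$, where $S(W)$ is the state space. We approximate the extension using partitions of unity and compose with $P$. Thus (iii) implies (i), and (i) clearly implies (ii).

Assume (ii). The maps $\beta\circ\alpha$, where $\alpha:V\to M_n$ and $\beta:M_n\to V$ are positive and $n$ is arbitrary, form a convex cone. We claim that the identity lies in its closure. If not, there is a $*$-preserving linear map $\phi$ on $V$ with $\operatorname{Tr}\phi<0$ and $\operatorname{Tr}(\phi\circ\beta\circ\alpha)\ge0$ for all such $\alpha$ and $\beta$, where $\operatorname{Tr}$ is the trace of a linear map. If $\beta:M_n\to V$ and $\alpha:V\to M_m$ are positive and $\theta:M_m\to M_n$ is completely positive, then
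\[
\operatorname{Tr}(\theta\circ\alpha\circ\phi\circ\beta)=\operatorname{Tr}(\phi\circ\beta\circ\theta\circ\alpha)\ge0 .
\]
The cones of completely positive maps between matrix algebras are dual to each other under this pairing, so $\alpha\circ\phi\circ\beta$ is completely positive. By Proposition \ref{p_char} and (ii), $\phi$ is a limit of maps $\sum_ls_l(\cdot)P_l$. Each of these has trace $\sum_ls_l(P_l)\ge0$, a contradiction.

So there are positive maps $\alpha_i:V\to M_{n_i}$ and $\beta_i:M_{n_i}\to V$ with $\beta_i\circ\alpha_i\to\id$. Let $e$ be the unit of $V$. The range of $\alpha_i$ lies in the corner supporting $\alpha_i(e)$. After passing to this corner and conjugating by $\alpha_i(e)^{\mp1/2}$, we may assume that $\alpha_i$ is unital. Then $\beta_i(1)\to e$, so the $\beta_i$ are uniformly bounded. Let $\cl M=\prod_iM_{n_i}$, and define
\[
\alpha:V\to\cl M,\quad\alpha(v)=(\alpha_i(v))_i,\qquad
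\beta:\cl M\to V,\quad\beta((x_i)_i)=\lim_{i\to\omega}\beta_i(x_i),
\]
where $\omega$ is a free ultrafilter. These maps are unital and positive, and $\beta\circ\alpha=\id$. Hence $V$ is unitally order isomorphic to the range of the unital positive projection $\alpha\circ\beta$ on $\cl M$.

By a theorem of Effros and St\o rmer \cite[Theorem 1.4]{ES}, the hermitian part of the range of such a projection is unitally isometric, and so order isomorphic, to a unital Jordan algebra of self-adjoint operators. In our case this Jordan algebra has a finite basis $x_1,\dots,x_d$. Each $x_ix_j+x_jx_i$ is a linear combination of the basis, so the associative algebra it generates is spanned by the products $x_{i_1}\cdots x_{i_p}$ with $i_1<\dots<i_p$. It is therefore a finite dimensional $C^*$-algebra, and (iii) follows.
\end{proof}

In particular, the equality of $\CP(\OMIN(V),\OMAX(V))$ with the closure of the measure-and-prepare maps fails for the affine functions on a square, and for the exceptional Jordan algebra.

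For $C^*$-algebras, Theorems \ref{t_eb} and \ref{t_coeb} decide when $\EB_k$ or $\coEB_k$ is contained in any one of the other three classes. They also show that $\UEB_k(\cl A,\cl B)=\MP_k(\cl A,\cl B)$ whenever $\cl A$ is nuclear or $\cl B$ has the WEP. We have not been able to decide whether this last equality needs any hypothesis.

\begin{prob}
Is $\UEB_k(\cl A,\cl B)=\MP_k(\cl A,\cl B)$ for all $C^*$-algebras $\cl A$ and $\cl B$?
\end{prob}

For $k=1$, the duality in the proof of Theorem \ref{t_jordan} turns this into a question about approximating positive maps of finite rank by positive factorizations through matrix algebras. It thus appears to be related to Pisier's question \cite{Pi2} of whether the weak* positive approximation property implies QWEP.

\end{document}
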